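\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\uR}{\underline{\mathbb{R}}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[Equivariant and fiberwise rigidity]{Equivariant and fiberwise rigidity of Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group with torsion free fundamental group, for instance a torus of any dimension. We show that if $G$ acts holomorphically on two Bott manifolds, then every isomorphism between their equivariant cohomology algebras is induced by an equivariant diffeomorphism. We also consider Bott towers over a compact $G$-manifold $X$ with torsion free $H^2_G(X)$ and $H^4_G(X)$, and determine exactly for which $X$ all cohomology isomorphisms over $X$ are induced by diffeomorphisms over $X$. For such $X$ we list and count the $\Q$-trivial towers. When $G$ is trivial and $X$ is a point, these results become the classification of $\Q$-trivial Bott manifolds by Choi and Masuda and the strong cohomological rigidity theorem of Choi, Hwang and Jang. Our proofs do not use either of them.
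\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected smooth manifold on which a compact connected Lie group $G$ acts. A \emph{Bott tower of height $n$ over $X$} is a sequence
\begin{equation}\label{eqn:tower}
B=B_n\longrightarrow B_{n-1}\longrightarrow\dots\longrightarrow B_1\longrightarrow B_0=X,
\end{equation}
in which $B_j=P(E_j)$ for a Whitney sum $E_j$ of two complex $G$-line bundles over $B_{j-1}$. If $G$ is trivial and $X$ is a point, $B$ is a \emph{Bott manifold}. In general $B$ is a family of Bott manifolds with symmetry, and we ask for its type up to $G$-diffeomorphisms over $X$. These diffeomorphisms are not required to respect the intermediate stages of \eqref{eqn:tower}.

A Bott manifold is \emph{$\Q$-trivial} if it has the rational cohomology ring of $(\CP^1)^n$. Choi and Masuda \cite{CM} proved that the diffeomorphism types of such manifolds correspond to the partitions of $n$, and that every isomorphism between their integral cohomology rings comes from a diffeomorphism. Ishida realized isomorphisms which preserve the stages of a tower \cite{Is1}, and isomorphisms between Hirzebruch surface bundles in Bott towers \cite{Is2}. Building on this, Choi, Hwang and Jang \cite{CHJ} extended the second assertion of Choi and Masuda to all Bott manifolds.

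In this paper we extend these theorems to group actions and to families. Suppose first that $G$ acts holomorphically on two Bott manifolds and that $\pi_1(G)$ is torsion free, which can always be arranged by passing to a finite cover of $G$. We show that \emph{every $H^*(BG)$-algebra isomorphism between their equivariant cohomology rings is induced by a $G$-diffeomorphism} (Theorem~\ref{theo:action}). The group may be non-abelian, and nothing is assumed about its dimension or its fixed points. For the trivial group this is the theorem of \cite{CHJ}. At the other extreme, rigidity for the torus of maximal dimension goes back to Masuda \cite{Ma}.

Next let $X$ be arbitrary, with $H^2_G(X)$ and $H^4_G(X)$ torsion free. We show that \emph{every $H_G^*(X)$-algebra isomorphism between Bott towers over $X$ is induced by a $G$-diffeomorphism over $X$ if and only if every sum of two $G$-line bundles over $X$ with zero equivariant Euler class has a nowhere zero invariant section} (Theorem~\ref{theo:rigid}). For such $X$ the $\Q$-trivial towers are classified by partitions together with finitely many multiplicities (Theorem~\ref{theo:Q}). We also obtain new manifolds which are rigid in the ordinary sense: the Bott towers of real dimension at least $6$ over products of simply connected $4$-manifolds with $b_2\ge3$ (Corollary~\ref{coro:four}).

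The background is the cohomological rigidity problem for toric manifolds \cite{MS}. Fu, Gong, Ivanov and Li \cite{FGIL} recently answered it in the negative. Their basic examples are Bott towers of height one over a toric threefold, and they distinguish them by what they call strong zero-product pairs. We prove that, in any height, these pairs are the only obstruction to realizing an isomorphism over $X$, provided that the square zero classes of $X$ are strong (Theorem~\ref{theo:criterion}). Neither this proviso nor the connectedness of $G$ can be removed.

Section~\ref{sect:cohomology} collects facts on degree two classes. In Section~\ref{sect:first} we show that a suitable class can be made the first generator of a tower. The strategy of moving a class down the tower comes from \cite{CHJ}. Since our base is arbitrary, we can then absorb the first stage into the base, and the rigidity theorems of Section~\ref{sect:rigidity} follow by induction. Section~\ref{sect:action} treats holomorphic actions, and Section~\ref{sect:examples} contains the counterexamples.

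Cohomology has integer coefficients unless others are indicated, and isomorphisms are graded. The manifold $X$ may have boundary. In Sections~\ref{sect:cohomology}--\ref{sect:action} we always assume that $H^2_G(X)$ and $H^4_G(X)$ are torsion free, and bundles, sections and maps are $G$-equivariant.

\section{Cohomology of towers}\label{sect:cohomology}

The $G$-line bundles over a $G$-manifold $Y$ are classified by their first Chern classes in $H^2_G(Y)$, see \cite{HY,Mu}. We write $\gamma^u$ for the bundle with class $u$, and put $\uC=\gamma^0$ and $V_u=\gamma^{-u}\oplus\gamma^u$.

For use in Section~\ref{sect:action}, we call \eqref{eqn:tower} a \emph{tower} if each rank two bundle $E_j$ is either a sum of two line bundles or a pullback from $X$. Let $x_j$ be the first Chern class of the tautological line bundle over $P(E_j)$, and set
\[
\alpha_j=c_1(E_j),\qquad y_j=2x_j-\alpha_j .
\]
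The projective bundle formula reads
\begin{equation}\label{eqn:BH}
H_G^*(B_j)=H_G^*(B_{j-1})[x_j]/\big(x_j^2-\alpha_jx_j+c_2(E_j)\big).
\end{equation}
Thus, for $i=2,4$, the group $H^i_G(B_j)$ is torsion free and contains $H^i_G(X)$ as a direct summand. Tensoring $E_j$ with $\gamma^u$ changes neither $B_j$ nor $y_j$, and replaces $x_j$ by $x_j+u$. When $E_j$ is a sum of line bundles we therefore take $E_j=\uC\oplus\gamma^{\alpha_j}$ unless we say otherwise, and then $y_j^2=\alpha_j^2$.

For $z\in H^2_G(B)$, let $\bar z$ be its image in $H^2_G(B)/H^2_G(X)\cong\Z^n$. The \emph{height} of $z$ is the least $j$ with $z\in H^2_G(B_j)$. The next lemma is a relative form of the description of square zero classes in \cite[Section 2]{CM}.

\begin{lemma}\label{lemm:square}
Let $z=ax_j+u$ with $a>0$ and $u\in H^2_G(B_{j-1})$. If $z^2-cz\in H^4_G(X)$ for some $c\in H^2_G(X)$, then $2z-c=ay_j$. If in addition $\bar z$ is primitive, then one of the following holds:
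\begin{enumerate}
\item $a=1$;
\item $a=2$, $\bar\alpha_j\not\equiv0\pmod 2$, and $z=y_j+\delta$, where $\delta\in H^2_G(X)$ and $2\delta=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:BH}, the coefficient of $x_j$ in $z^2-cz$ is $a(a\alpha_j+2u-c)$. It vanishes, which gives the first assertion. In particular $2\bar z=a\bar y_j$. The divisibility of $\bar y_j$ is $2$ if $\bar\alpha_j$ is even and $1$ otherwise. So for primitive $\bar z$ we get $a=1$ or $a=2$ respectively. In the latter case $c=2(z-y_j)$.
\end{proof}

In the rest of this section $B$ is a Bott tower. We call $t\in H_G^2(B)$ \emph{basic} if $\bar t$ is primitive and $t^2\in H^4_G(X)$. By Lemma~\ref{lemm:square}, a basic class of height $j$ is $\pm y_j/2$ or $\pm y_j$.

\begin{lemma}\label{lemm:basic}
\begin{enumerate}
\item If $y_j$ is basic, then $\alpha_j=kt$ for an odd integer $k$ and a basic class $t$ of height less than $j$. In particular $y_j\equiv t\pmod2$ and $y_j^2=k^2t^2$.
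\item If $\alpha_1=2\delta$, then every basic class $t$ with $t\equiv x_1-\delta\pmod 2$ satisfies $t^2\in\Z\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\bar\alpha_j\not\equiv0\pmod2$ and $\alpha_j^2=y_j^2\in H^4_G(X)$. Hence $2\alpha_j=ay_i$ for some $i<j$ and $a\ne0$, by Lemma~\ref{lemm:square}. If $a$ is odd, then $y_i$ is divisible by $2$, and we take $t=y_i/2$ and $k=a$. If $a$ is even, we take $t=y_i$ and $k=a/2$. Then $k$ is odd and $\bar y_i$ is primitive because $\bar\alpha_j\not\equiv0\pmod2$. In both cases $k^2t^2\in H^4_G(X)$, so $t^2\in H^4_G(X)$.

(2) If $t=\pm y_j/2$, the coefficient of $x_j$ in $t$ is odd. Then $j=1$ and $t^2=\delta^2$. If $t=\pm y_j$, we use (1) and induction on the height.
\end{proof}

A pair $(u,v)$ in $H^2_G(Y)$ is \emph{vanishing} if $uv=0$. Following \cite{FGIL}, we call it \emph{strong} if $\gamma^u\oplus\gamma^v$ has a nowhere zero section. A continuous section of this kind can be approximated by a smooth one. Strong pairs are vanishing, and they pull back to strong pairs under continuous maps. We record their formal properties, cf.\ \cite[Section 2]{FGIL}.

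\begin{lemma}\label{lemm:strong}
\begin{enumerate}
\item $(u,v)$ is strong if and only if $\gamma^u\oplus\gamma^v\cong\uC\oplus\gamma^{u+v}$.
\item If $(u,v)$ is strong, so is $(au,bv)$ for all $a,b\in\Z$.
\item $\gamma^z$ embeds in $\gamma^u\oplus\gamma^v$ if and only if $(z-u,z-v)$ is strong. In particular, $(x_j,x_j-\alpha_j)$ is strong.
\item $V_u\cong V_v$ if and only if $(u+v,u-v)$ is strong.
\end{enumerate}
\end{lemma}

\begin{proof}
A line subbundle of a rank two bundle has an orthogonal complement, which is determined by its first Chern class. This gives (1). For (2), take tensor powers of the two components of a section or of their conjugates. An embedding as in (3) is a nowhere zero section of $\gamma^{u-z}\oplus\gamma^{v-z}$, so (3) follows from (2). Finally, $V_u\cong V_v$ if and only if $\gamma^u$ embeds in $V_v$, which gives (4).
\end{proof}

We consider two conditions on a $G$-manifold, the second weaker than the first.
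\begin{itemize}
\item[(S)] Every vanishing pair is strong.
\item[(S$_0$)] Every vanishing pair of the form $(u,u)$ is strong.
\end{itemize}
For Bott manifolds, (S) is due to Ishida \cite[Theorem 3.1]{Is1}. Here is the relative version.

\begin{lemma}\label{lemm:inherit}
If $X$ satisfies {\rm(S)}, so does every Bott tower over $X$. The same is true of {\rm(S$_0$)}.
\end{lemma}

\begin{proof}
It suffices to treat $P(\uC\oplus\gamma^\alpha)$, with tautological class $x$. A pair $(ax+u,bx+v)$ with $u,v\in H^2_G(X)$ is vanishing if and only if
\begin{equation}\label{eqn:vanish}
ab\alpha+av+bu=0,\qquad uv=0 .
\end{equation}
If $a=b=0$, the pair comes from $X$. If exactly one of $a,b$ is zero, then one member of the pair is zero, and the pair is strong.

Otherwise write $a=da_0$ and $b=db_0$ with $a_0,b_0$ coprime. By \eqref{eqn:vanish} and the absence of torsion, $u=a_0u_0$ and $v=b_0v_0$, where $u_0+v_0=-d\alpha$ and $u_0v_0=0$. If the two members of the given pair are equal, then $u_0=v_0$. So under either hypothesis $(u_0,v_0)$ is strong, that is, $\gamma^{u_0}\oplus\gamma^{v_0}\cong\uC\oplus\gamma^{-d\alpha}$. Therefore
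\[
\gamma^{dx+u_0}\oplus\gamma^{dx+v_0}\cong\gamma^{dx}\oplus\gamma^{d(x-\alpha)} .
\]
The right hand side has a nowhere zero section by Lemma~\ref{lemm:strong}. Thus $(dx+u_0,dx+v_0)$ is strong, and multiplying its members by $a_0$ and $b_0$ finishes the proof.
\end{proof}

\section{Changing the first stage of a tower}\label{sect:first}

Let $B$ be a tower and $V$ a rank two bundle over $X$. We say that $z\in H^2_G(B)$ is \emph{initial for $V$} if there are a tower $B'$ with $E_1'=V$ and a diffeomorphism $B\to B'$ over $X$ which pulls $x_1'$ back to $z$. When $B$ is a Bott tower, we require $E'_2,\dots,E'_n$ to be sums of line bundles.

We use three remarks freely. If $z$ is initial for $V$ and $u\in H^2_G(X)$, then $z+u$ is initial for $V\otimes\gamma^u$. If $z$ is initial for $V$, so is $c_1(V)-z$, because taking orthogonal complements is a diffeomorphism of $P(V)$. Finally, a class which is initial in $B_j$ is initial in $B$, since the upper stages can be transported along a diffeomorphism of $B_j$.

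The next lemma provides initial classes. Part (1) combines the switching and twisting operations of \cite{CHJ}. Part (2) rests on an $SU(2)$-equivariant form of a diffeomorphism of $\CP^2\#\overline{\CP^2}$ used in \cite[Section 5]{CM}; compare \cite{Is2}.

\begin{lemma}\label{lemm:moves}
\begin{enumerate}
\item If $E_j\otimes\gamma^u$ is isomorphic to the pullback of $V$ for some $u\in H^2_G(B_{j-1})$, then $x_j+u$ is initial for $V$.
\item If $c_1(V)=0$ and $E_j=\uC\oplus\gamma^t$, where $t$ is initial for $V$ in $B_{j-1}$, then $y_j$ is initial for $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $B_j\cong B_{j-1}\times_XP(V)$, which is the pullback of the tower $B_{j-1}$ to $P(V)$. The tautological class of $P(V)$ corresponds to $x_j+u$.

(2) Regard $SU(2)$ as the unit quaternions $S^3$, so that $\CP^1=S^3/S^1$. Write $t$ also for the tautological class of $\CP^1$, and consider
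\[
\Sigma=P(\uC\oplus\gamma^t)=S^3\times_{S^1}(\C\cup\{\infty\}),\qquad [q\lambda,w]=[q,\lambda w],
\]
with $S^3$ acting on the left. Let $x$ be the tautological class of $\Sigma\to\CP^1$ and $y=2x-t$. Each point of $\Sigma$ has the form $[q,s]$ with $s\in[0,\infty]$, uniquely if $0<s<\infty$. Choose a smooth path $g(s)$ in $S^3$ which equals the quaternion $\mathbf j$ for $s\le1$ and equals $1$ for $s\ge2$, and define
\[
\kappa[q,s]=[qg(s),s].
\]
Then $\kappa[q,w]=[q\mathbf j,\bar w]$ for $|w|<1$, and $\kappa$ is the identity for $|w|>2$. Hence $\kappa$ is an $SU(2)$-equivariant diffeomorphism. It is antipodal on the sphere $w=0$ and the identity on the sphere $w=\infty$. These spheres generate $H_2(\Sigma)$, and $y$ restricts on them to $-t$ and $t$ respectively. So $\kappa^*t=y$ in $H^2(\Sigma)=H^2_{SU(2)}(\Sigma)$.

Since $c_1(V)=0$, the structure group of $V$ reduces to $SU(2)$. The associated $\Sigma$-bundle $\Sigma(V)$ over $X$ is the bundle $P(\uC\oplus\gamma^t)$ over $P(V)$, and $\kappa$ induces a diffeomorphism of $\Sigma(V)$ over $X$ which pulls $t$ back to $y$. Thus $y$ is initial for $V$ in $\Sigma(V)$. By assumption $B_{j-1}$ is a tower over $P(V)$, and
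\[
B_j\cong B_{j-1}\times_{P(V)}\Sigma(V).
\]
The right hand side is a tower whose first two stages form $\Sigma(V)$, and $y_j$ corresponds to $y$. This proves (2).
\end{proof}

\begin{proposition}\label{prop:first}
Let $B$ be a Bott tower over $X$, where $X$ satisfies {\rm(S$_0$)}. Let $\alpha\in H^2_G(X)$ and $z\in H^2_G(B)$, and assume that
\begin{enumerate}
\item[(a)] $\bar z$ is primitive and $(z,z-\alpha)$ is strong;
\item[(b)] if $\alpha=2\delta$, then $t^2\in\Z\delta^2$ for every basic class $t\equiv z-\delta\pmod2$.
\end{enumerate}
Then $z$ is initial for $\uC\oplus\gamma^\alpha$.
\end{proposition}

\begin{proof}
We use induction on the height $j$ of $z$. Write $z=ax_j+u$. After replacing $z$ by $\alpha-z$ if necessary, we have $a>0$, and Lemma~\ref{lemm:square} applies with $c=\alpha$. The trivial summands of $E_j,\dots,E_n$ define a section $B_{j-1}\to B$ on which $x_j$ vanishes. Restricting to it, we see that
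\begin{equation}\label{eqn:restrict}
(u,u-\alpha)\text{ is strong on }B_{j-1}.
\end{equation}

{\bf Case 1.} Suppose $a=1$. Then $\alpha_j=\alpha-2u$, so \eqref{eqn:restrict} gives
\[
E_j\otimes\gamma^u=\gamma^u\oplus\gamma^{\alpha-u}\cong\uC\oplus\gamma^\alpha .
\]
Lemma~\ref{lemm:moves}(1) settles this case.

{\bf Case 2.} Suppose $a=2$. Then $\alpha=2\delta$ and $z=y_j+\delta$, and we must show that $y_j$ is initial for $V_\delta$. The class $y_j$ is basic, with square $\delta^2$. By Lemma~\ref{lemm:basic}(1), $\alpha_j=kt$, where $k$ is odd, $t$ is basic, $t\equiv z-\delta\pmod2$ and $k^2t^2=\delta^2$. We claim that we may assume
\begin{equation}\label{eqn:claim}
E_j=\uC\oplus\gamma^t,\qquad (t+\delta,t-\delta)\text{ is strong on }B_{j-1}.
\end{equation}

If $\delta^2\ne0$, then $k^2t^2=\delta^2$ and (b) force $k=\pm1$, and we choose the sign of $t$ so that $k=1$. Then $u=\delta-t$, and \eqref{eqn:claim} follows from \eqref{eqn:restrict}.

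If $\delta^2=0$, then $t^2=0$. By Lemma~\ref{lemm:inherit}, the pairs $(t,t)$ and $(\delta,\delta)$ are strong on $B_{j-1}$. Hence $V_t\cong V_0\cong V_\delta$, so $(t+\delta,t-\delta)$ is strong. Writing $k=2m+1$, we also have
\[
(\uC\oplus\gamma^t)\otimes\gamma^{mt}=\gamma^{mt}\oplus\gamma^{(m+1)t}\cong\uC\oplus\gamma^{kt}=E_j .
\]
So we can replace $E_j$ by $\uC\oplus\gamma^t$ without changing $y_j$. This proves the claim.

By \eqref{eqn:claim}, the class $t+\delta$ satisfies (a) in $B_{j-1}$. It satisfies (b) because $t\equiv z-\delta\pmod 2$. By induction it is initial for $\uC\oplus\gamma^{2\delta}$, which means that $t$ is initial for $V_\delta$. Now Lemma~\ref{lemm:moves}(2) shows that $y_j$ is initial for $V_\delta$.
\end{proof}

\section{Cohomological rigidity of Bott towers}\label{sect:rigidity}

\begin{theorem}\label{theo:criterion}
Let $B$ and $B'$ be Bott towers over $X$, where $X$ satisfies {\rm(S$_0$)}. For an $H^*_G(X)$-algebra isomorphism $\varphi\colon H^*_G(B)\to H^*_G(B')$, the following are equivalent.
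\begin{enumerate}
\item $\varphi$ is induced by a $G$-diffeomorphism $B'\to B$ over $X$.
\item $\varphi$ is induced by a continuous $G$-map $B'\to B$ over $X$.
\item The pair $(\varphi(x_j),\varphi(x_j-\alpha_j))$ is strong for every $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lemm:strong}(3). The two towers have the same height $n$, as the ranks of $H^2_G$ show. We prove that (3) implies (1) by induction on $n$, for all $X$ simultaneously. The case $n=0$ is trivial.

Put $z=\varphi(x_1)$ and $\alpha=\alpha_1$. Condition (a) of Proposition~\ref{prop:first} holds by (3). Condition (b) holds by Lemma~\ref{lemm:basic}(2), because $\varphi$ is a bijection on basic classes and fixes $H^*_G(X)$. So $B'$ can be regarded as a Bott tower of height $n-1$ over $B_1$, in such a way that the projection pulls $x_1$ back to $z$. Then $\varphi$ is an $H^*_G(B_1)$-algebra isomorphism. It still satisfies (3), since whether a pair is strong does not depend on the tower structure of $B'$. Moreover $B_1$ satisfies (S$_0$) by Lemma~\ref{lemm:inherit}. By induction, $\varphi$ is induced by a diffeomorphism over $B_1$, and hence over $X$.
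\end{proof}

\begin{theorem}\label{theo:rigid}
The following conditions on $X$ are equivalent.
\begin{enumerate}
\item $X$ satisfies {\rm(S)}.
\item For all Bott towers $B$ and $B'$ over $X$, every $H_G^*(X)$-algebra isomorphism $H^*_G(B)\to H^*_G(B')$ is induced by a $G$-diffeomorphism over $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $B'$ satisfies (S) by Lemma~\ref{lemm:inherit}, so condition (3) of Theorem~\ref{theo:criterion} is automatic.

Conversely, assume (2) and let $uv=0$ on $X$. By \eqref{eqn:BH}, matching the tautological classes gives an isomorphism between the cohomology algebras of $P(\uC\oplus\gamma^{u+v})$ and $P(\gamma^u\oplus\gamma^v)$. The latter bundle has a section on which the tautological class restricts to $u$. By (2), so does the former. Thus $\gamma^u$ embeds in $\uC\oplus\gamma^{u+v}$, and $(u,v)$ is strong by Lemma~\ref{lemm:strong}.
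\end{proof}

We turn to the analogue of the classification in \cite{CM}. A Bott tower $B$ of height $n$ is \emph{$\Q$-trivial} if $H^*_G(B;\Q)$ is isomorphic, as an $H^*_G(X;\Q)$-algebra, to $H^*_G(X;\Q)\otimes H^*((\CP^1)^n;\Q)$. As in \cite{CM}, let $\cH_k$ be the Bott manifold of height $k$ with $\alpha_j=x_1$ for $j>1$, and put $\cH_\lambda=\prod_i\cH_{\lambda_i}$ for a partition $\lambda$. We let $G$ act trivially on $\cH_\lambda$.

Let $\Omega$ be the finite set of non-zero elements of $H^2_G(X)\otimes\Z/2$ which are represented by square zero classes. For each $\omega\in\Omega$ choose such a representative $\alpha_\omega$. Given non-negative integers $m=(m_\omega)_{\omega\in\Omega}$, let $P_m$ be the fiber product over $X$ which has $m_\omega$ factors $P(\uC\oplus\gamma^{\alpha_\omega})$ for each $\omega$.

\begin{theorem}\label{theo:Q}
Suppose that $X$ satisfies {\rm(S)}. Each $\Q$-trivial Bott tower over $X$ is $G$-diffeomorphic over $X$ to $\cH_\lambda\times P_m$ for exactly one pair $(\lambda,m)$. The number of classes in height $n$ is the coefficient of $q^n$ in
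\[
(1-q)^{-|\Omega|}\prod_{i\ge1}(1-q^i)^{-1}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lemm:square}, a square zero class of height $j>0$ is proportional to $y_j$. Hence $B$ is $\Q$-trivial if and only if $\alpha_j^2=0$ for all $j$. In particular $\cH_\lambda\times P_m$ is $\Q$-trivial. Up to sign, its primitive square zero classes outside $H^2_G(X)$ are $x_1$ and $2x_j-x_1$ $(j>1)$ in each factor $\cH_{\lambda_i}$, and $2x-\alpha_\omega$ in each factor of $P_m$. Exactly $m_\omega$ of them reduce to $\omega$ modulo $2$, and the remaining ones fall into congruence classes of sizes $\lambda_i$. This proves uniqueness.

For existence we may assume by induction that $B_{n-1}=\cH_\lambda\times P_m$. By the list above, $\alpha_n$ is congruent modulo $2$ to a class $\beta$ which is $0$, some $\alpha_\omega$, or the generator $x_1$ of some $\cH_{\lambda_i}$. The classes $u=(\alpha_n+\beta)/2$ and $v=(\alpha_n-\beta)/2$ form a vanishing pair, so Lemma~\ref{lemm:inherit} gives
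\[
\uC\oplus\gamma^{\alpha_n}\cong\gamma^v\oplus\gamma^u=\gamma^v\otimes(\uC\oplus\gamma^\beta).
\]
According to the three possibilities for $\beta$, the last stage adds a part $1$ to $\lambda$, raises $m_\omega$ by one, or raises $\lambda_i$ by one. The count follows since $n=\sum\lambda_i+\sum m_\omega$.
\end{proof}

When the cohomology ring recognizes the base, Theorem~\ref{theo:rigid} gives rigidity in the ordinary sense. In the next statement $G$ is trivial. The factors may be, for example, any toric surfaces other than $\CP^2$ and the Hirzebruch surfaces.

\begin{corollary}\label{coro:four}
Let $X$ and $X'$ be products of closed simply connected smooth $4$-manifolds with $b_2\ge3$. Let $B$ and $B'$ be Bott towers over them, of real dimension at least $6$. Then every ring isomorphism $\varphi\colon H^*(B)\to H^*(B')$ is induced by a diffeomorphism.
\end{corollary}

\begin{proof}
Write $X=\prod S_i$, and let $u=\sum u_i$ and $v=\sum v_i$ be non-zero classes with $u_i,v_i\in H^2(S_i)$. Then $uv=0$ means that $u_iv_i=0$ for all $i$ and $u_i\otimes v_j+v_i\otimes u_j=0$ for $i\ne j$. There are thus two kinds of vanishing pairs. Either $u$ and $v$ come from a single factor, or
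\[
u=u_i+u_j,\qquad v=c(u_i-u_j),\qquad u_i^2=u_j^2=0,
\]
with $c\in\Q$ and $u_i,u_j\neq0$. On a $4$-manifold, the Euler class is the only obstruction to a nowhere zero section of a complex rank two bundle. So pairs of the first kind are strong. In particular, each square zero class of $S_i$ is induced by a map to $\CP^1$. A pair of the second kind is therefore the pullback of a vanishing pair on $\CP^1\times\CP^1$. Hence $X$ satisfies (S), and so does $X'$.

By \eqref{eqn:vanish}, two non-zero classes forming a vanishing pair on $B$ have the same height. So the annihilator in $H^2(B)$ of a class of positive height has rank at most one. Together with the previous paragraph, this shows that the classes whose annihilator has rank at least two are exactly those of $\bigcup_iH^2(S_i)$. Thus, after renumbering the factors of $X'$, the map $\varphi$ restricts to isomorphisms $H^*(S_i)\to H^*(S_i')$.

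Every isometry between the intersection forms of closed simply connected smooth $4$-manifolds is induced by a smooth $h$-cobordism \cite{Kr}. Changing one factor at a time, we get an $h$-cobordism $W$ from $X$ to $X'$ which induces $\varphi|_{H^*(X)}$. The pullback of $B$ under a retraction $W\to X$ is a simply connected $h$-cobordism from $B$ to a Bott tower $B''$ over $X'$. The $h$-cobordism theorem gives a diffeomorphism $f\colon B''\to B$ with $f^*=\varphi$ on $H^*(X)$. Theorem~\ref{theo:rigid} now applies to $\varphi\circ(f^*)^{-1}$.
\end{proof}

\section{Group actions on Bott manifolds}\label{sect:action}

In this section $X$ is a point. Our standing assumption holds, because $BG$ is simply connected and $\pi_3(BG)=0$, so that $H_1(BG)=H_3(BG)=0$. Condition (S) holds as well: restriction to a maximal torus shows that one member of any vanishing pair is zero. We give Bott manifolds their usual complex structures as toric varieties, and prove the following.

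\begin{theorem}\label{theo:action}
Let $G$ be a compact connected Lie group with $\pi_1(G)$ torsion free, acting holomorphically on Bott manifolds $B$ and $B'$. Then every $H^*(BG)$-algebra isomorphism $H^*_G(B)\to H^*_G(B')$ is induced by a $G$-diffeomorphism $B'\to B$.
\end{theorem}

The proof needs two lemmas. Note that in a tower over a point, each $E_j$ is a sum of two line bundles or an irreducible representation of $G$.

\begin{lemma}\label{lemm:hol}
With such an action, a Bott manifold is a tower over a point.
\end{lemma}

\begin{proof}
Since $G$ is connected, the action descends to every $B_j$ by Blanchard's lemma \cite{Bl}. Write $B_j=P(\mathcal O\oplus L)$ for a holomorphic line bundle $L$ over $B_{j-1}$.

Suppose that $L$ is trivial. Holomorphic maps from $B_{j-1}$ to the affine variety $PGL_2(\C)$ are constant. So $G$ acts on the second factor of $B_{j-1}\times\CP^1$ through a homomorphism, which we may conjugate into $PU(2)$. It lifts to $U(2)$ because $\pi_1(G)$ is torsion free. Thus we can take a representation for $E_j$.

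If $L$ is non-trivial, we may assume $H^0(L^{-1})=0$, after replacing $L$ by $L^{-1}$ if necessary. The canonical section $D$ with normal bundle $L^{-1}$ is then the only effective divisor in its class. It is invariant, because $G$ acts trivially on $\operatorname{Pic}(B_j)=H^2(B_j)$. The holomorphic sections disjoint from $D$ form a finite dimensional affine space, on which $G$ acts affinely and so has a fixed point. Hence $B_j\setminus D$ is a $G$-line bundle $L'$, and $B_j=P(\uC\oplus L')$.
\end{proof}

\begin{lemma}\label{lemm:irred}
Let $B$ be a tower over a point and $V$ an irreducible two dimensional representation of $G$. Every $z\in H^2_G(B)$ satisfying
\begin{equation}\label{eqn:root}
z^2-c_1(V)z+c_2(V)=0
\end{equation}
is initial for $V$.
\end{lemma}

\begin{proof}
There is a homomorphism $SU(2)\to G$ under which $V$ becomes the standard representation. The diagonal circle $S\subset SU(2)$ has a fixed point in $B$, since the Euler characteristic of $B$ is non-zero. Restriction to this point maps $H^2_G(B)$ to $H^2(BS)\cong\Z$. It kills $H^2(BG)$, and it sends $z$ to $\pm1$ by \eqref{eqn:root}. Hence $\bar z$ is primitive.

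We argue by induction on the height $j$ of $z=ax_j+u$. Replacing $z$ by $c_1(V)-z$ if necessary, we may apply Lemma~\ref{lemm:square} with $c=c_1(V)$.

{\bf Case 1.} Suppose $a=1$. Then $z$ is the tautological class of $E_j\otimes\gamma^u$. Comparing \eqref{eqn:root} with \eqref{eqn:BH}, we see that this bundle has the same Chern classes as $V$. By Lemma~\ref{lemm:moves}(1), it is enough to show that the two are isomorphic.

If $E_j$ is a representation, then $u\in H^2(BG)$, and representations of $G$ are determined by their dimension and Chern classes. If $E_j=\uC\oplus\gamma^{\alpha_j}$, then $u$ satisfies \eqref{eqn:root}, so it is initial for $V$ in $B_{j-1}$ by induction. In particular $\gamma^u$ embeds in $V$ over $B_{j-1}$, and $V\cong\gamma^u\oplus\gamma^{c_1(V)-u}=E_j\otimes\gamma^u$.

{\bf Case 2.} Suppose $a=2$. After tensoring $V$ with a character, we have $c_1(V)=0$ and $z=y_j$. Since $\bar\alpha_j\ne0$, the bundle $E_j$ is not a representation, so $E_j=\uC\oplus\gamma^{\alpha_j}$. As $\alpha_j^2=y_j^2$, the class $\alpha_j$ satisfies \eqref{eqn:root}. It is initial for $V$ in $B_{j-1}$ by induction, and Lemma~\ref{lemm:moves}(2) applies.
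\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:action}]
By Lemma~\ref{lemm:hol}, it suffices to realize any algebra isomorphism $\varphi\colon H^*_G(B)\to H^*_G(B')$ between towers over a point. We do this by induction on the height, for all compact connected groups simultaneously. If both are Bott towers, we use Theorem~\ref{theo:rigid}.

Otherwise, passing to $\varphi^{-1}$ if necessary, we may assume that some $E_j$ of $B$ is an irreducible representation $V$. By Lemma~\ref{lemm:moves}(1) we may take $j=1$. By Lemma~\ref{lemm:irred}, $\varphi(x_1)$ is initial for $V$. Thus $B$ and $B'$ are both towers over $P(V)$, and $\varphi$ is linear over $H^*_G(P(V))$.

Now $P(V)=G/K$, where $K$ is connected because $P(V)$ is simply connected. The fibers $F$ and $F'$ over the base point of $G/K$ are towers over a point for the group $K$, of smaller height, and
\[
B=G\times_KF,\qquad B'=G\times_KF'.
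\]
So $\varphi$ is an $H^*(BK)$-algebra isomorphism $H^*_K(F)\to H^*_K(F')$. By induction it is induced by a $K$-diffeomorphism $F'\to F$, and this extends to the required $G$-diffeomorphism.
\end{proof}

\section{Counterexamples}\label{sect:examples}

We now show that Theorem~\ref{theo:action} fails for disconnected groups, and that Theorem~\ref{theo:criterion} fails without (S$_0$). For $\delta\in H^2_G(X)$, let $t$ be the tautological class of $P(V_\delta)$, and let $M(\delta)$ be the bundle $P(\uC\oplus\gamma^{3t})$ over $P(V_\delta)$. Then
\[
H^*_G(M(\delta))=H^*_G(X)[t,x]/(t^2-\delta^2,\ x^2-3tx).
\]
With $y=2x-3t$, the tangent bundle along the fibers of $M(\delta)\to X$ is $\gamma^{2t}\oplus\gamma^y$ as a real bundle. We use primes for the classes of $M(3\delta)$. The substitution
\begin{equation}\label{eqn:phi}
\varphi(t)=2x'-3t',\qquad\varphi(x)=3x'-4t'
\end{equation}
is unimodular, and it sends the two relations to $80\delta^2$ and $-180\delta^2$. If $20\delta^2=0$, it therefore defines an algebra isomorphism $H^*_G(M(\delta))\to H^*_G(M(3\delta))$, with $\varphi(t)=y'$ and $\varphi(y)=t'$.

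\begin{example}
Let $G=\Z/5$, let $X$ be a point, and let $\delta$ generate $H^2(BG)$. Then $M(\delta)$ and $M(3\delta)$ are holomorphic actions on the same Hirzebruch surface, with isomorphic equivariant cohomology algebras. At every fixed point, the real tangent representation is $\gamma^{2\delta}\oplus\gamma^{2\delta}$ for the first action and $\gamma^\delta\oplus\gamma^\delta$ for the second. So they are not $G$-diffeomorphic.
\end{example}

\begin{proposition}
For trivial $G$, there is a compact simply connected manifold $X$ with torsion free cohomology over which condition {\rm(2)} of Theorem~\ref{theo:criterion} does not imply condition {\rm(1)}.
\end{proposition}

\begin{proof}
Let $\theta$ be an element of order $5$ in $\pi_{17}(S^3)\cong\Z/30$, see \cite{To}, and let $\eta\colon S^3\to S^2$ be the Hopf map. Take a compact manifold $X$ homotopy equivalent to $S^2\cup_{\eta\circ\theta}e^{18}$, and let $\epsilon$ generate $H^2(X)$. As $BSU(2)$ is $3$-connected, the $SU(2)$-bundles over $X$ correspond bijectively to $\pi_{17}(S^3)$. The class $\epsilon$ is induced by the map $X\to S^2\cup_\eta e^4=\CP^2$ given on the top cell by the cone on $\theta$. Over $\CP^2$, an $SU(2)$-bundle is pulled back from $S^4$ and determined by $c_2$. So, up to a sign independent of $a$, the bundle $V_{a\epsilon}$ corresponds to $a^2\theta$. Hence
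\begin{equation}\label{eqn:mod5}
V_{a\epsilon}\cong V_{b\epsilon}\quad\Longleftrightarrow\quad a^2\equiv b^2\pmod5 .
\end{equation}
Put $\delta=2\epsilon$ and consider the isomorphism $\varphi$ of \eqref{eqn:phi}.

Suppose that a diffeomorphism over $X$ induces $\varphi$. Compare the tangent bundles along the fibers on the section of $M(3\delta)$ where $t'=3\delta$ and $y'=9\delta$. We find
\[
\gamma^{6\delta}\oplus\gamma^{9\delta}\cong\gamma^{18\delta}\oplus\gamma^{3\delta}
\]
as real bundles. The self-dual and anti-self-dual parts of $\Lambda^2_{\mathbb R}(\gamma^u\oplus\gamma^v)$ are $\uR\oplus\gamma^{u\pm v}$, and the unique $SU(2)$-lift of $\uR\oplus\gamma^{a\delta}$ is $V_{a\epsilon}$. So the unordered pairs $\{V_{15\epsilon},V_{3\epsilon}\}$ and $\{V_{21\epsilon},V_{15\epsilon}\}$ agree, contrary to \eqref{eqn:mod5}.

It remains to realize $\varphi$ by a continuous map over $X$. By Lemma~\ref{lemm:strong}(2)--(4), over $M(3\delta)$ we have $V_{ay'}\cong V_{3at'}$ and $V_{at'}\cong V_{3a\delta}$ for every $a\in\Z$. With \eqref{eqn:mod5} this gives
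\[
V_{y'}\cong V_{9\delta}\cong V_\delta,\qquad V_{3y'}\cong V_{27\delta}\cong V_{3\delta}\cong V_{t'}.
\]
The first isomorphism provides a map $M(3\delta)\to P(V_\delta)$ over $X$ which pulls $t$ back to $y'$. To lift it to $M(\delta)$ as required, we need the pair $(u,v)=(3x'-4t',3x'-5t')$ to be strong. That is, we need a section of the sphere bundle $\mathcal S$ of $\gamma^u\oplus\gamma^v$.

We use fiberwise localization \cite{Su}. The second isomorphism above says that $(2u,2v)=(3y'+t',3y'-t')$ is strong. Squaring both coordinates maps $\mathcal S$ to the sphere bundle of $\gamma^{2u}\oplus\gamma^{2v}$, with degree $4$ on the fibers. So the localization of $\mathcal S$ at $5$ has a section.

Since $5\theta=0$, there is a map $S^2\vee S^{18}\to X$ which is a $\Z[1/5]$-homology equivalence. A manifold homotopy equivalent to $S^2\vee S^{18}$ satisfies (S). So $\mathcal S$ has a section over the pulled back tower, by Lemma~\ref{lemm:inherit}. By obstruction theory, the localization of $\mathcal S$ away from $5$ has a section over $M(3\delta)$.

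The two sections are rationally homotopic, because $H^3(M(3\delta);\Q)=0$. Now $\mathcal S$ is the fiberwise homotopy pullback of its two localizations over its rationalization, so it has a section.
\end{proof}

\medskip
{\bf Concluding remark.}
Theorem~\ref{theo:action} classifies holomorphic actions up to smooth conjugacy. It says nothing about arbitrary smooth actions, and the diffeomorphisms we construct need not be holomorphic or symplectic. It fails for $\Z/5$, and we do not know whether it holds for $\Z/2$ or $\Z/3$.

\end{document}
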